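\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Endpoint extremizers for the moment curve]{Endpoint extremizers for convolution with the moment curve in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every sufficiently large dimension, convolution with the moment curve has extremizers at both endpoint exponents, and nonnegative extremizing sequences are precompact modulo symmetry. We prove this by finding the best constant for the restricted X-ray transform asymptotically and showing that convolution does strictly better. Both best constants tend to $2\pi$.
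\end{abstract}
\maketitle

\section{Introduction}
Biswas \cite{B1} showed that an extremizing sequence for the endpoint bound for averages along the moment curve can lose compactness in only one way: it may concentrate, and the operator then degenerates to a restricted X-ray transform. In \cite{B2} he proved that this limiting transform has extremizers. Whether the concentration occurs was not decided, and the existence of endpoint extremizers for the averaging operator was left open in every dimension $d\ge3$. In this article we settle both questions in all sufficiently large dimensions.

Let $\gamma(t):=(t,t^2,\dots,t^d)$ and $V(t):=(1,t,\dots,t^{d-1})$. The two operators are
$$
Tf(y):=\int_\R f(y+\gamma(t))\,dt,\qquad Xf(t,y):=\int_\R f\big((0,y)+sV(t)\big)\,ds,
$$
with $y\in\R^d$ in the first case and $(t,y)\in\R\times\R^{d-1}$ in the second. Throughout,
$$
p:=\frac{d^2+d}{d^2-d+2},\qquad q:=\frac{d+1}{d-1},\qquad q'=\frac{d+1}2 .
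$$
Both operators map $L^p$ into $L^q$, and $\|T\|$, $\|X\|$ denote these norms. The operator $T$ maps $L^a$ into $L^b$ exactly when $(\frac1a,\frac1b)$ lies on the closed segment $\Sigma$ joining $(\frac1p,\frac1q)$ to $(\frac1{q'},\frac1{p'})$. Its adjoint is its conjugate by $x\mapsto-x$, so its norms at the two endpoints agree.

An extremizer is a nonzero function attaining the operator norm. An extremizing sequence is a sequence of unit vectors attaining it in the limit. The symmetries of $T$ that we use are the isometries induced by translations, by the dilations $(x_j)\mapsto(r^jx_j)$, and by the linear maps taking $\gamma(t)$ to $\gamma(t+t_0)-\gamma(t_0)$. Let $\widetilde X$ be defined like $X$, with $\gamma'(t)$ in place of $V(t)$. A diagonal change of variables gives
\begin{equation}\label{E:tilde}
\|\widetilde X\|^{d+1}=(d!)^{-2/d}\|X\|^{d+1}.
\end{equation}
Our starting point is the following result.

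\begin{theorem}[{\cite[Theorems 1.6 and 1.8]{B1}}]\label{T:B}
Let $d\ge3$. At each point of $\Sigma$ other than the endpoints, every nonnegative extremizing sequence for $T$ has a subsequence converging modulo symmetries to an extremizer. Moreover $\|T\|\ge\|\widetilde X\|$. If some nonnegative extremizing sequence for $T:L^{q'}\to L^{p'}$ has no such subsequence, then $\|T\|=\|\widetilde X\|$.
\end{theorem}

We show that the last possibility does not arise when $d$ is large.

\begin{theorem}\label{T:main}
There is an integer $d_0$ such that $\|T\|>\|\widetilde X\|$ for all $d\ge d_0$. For these $d$ and every $(\frac1a,\frac1b)\in\Sigma$, both endpoints included, $T:L^a\to L^b$ has an extremizer, and every nonnegative extremizing sequence has a subsequence converging in $L^a$, modulo symmetries, to an extremizer.
\end{theorem}

All constants in the proof are effective, but we have not computed $d_0$. The dimensions $3\le d<d_0$ remain open.

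The proof also gives the size of the best constants. Recall from \cite{DS} that $X$ maps $L^{p_\theta}$ into $L_t^{q_\theta}L_y^{r_\theta}$ for $0\le\theta<1$, where
$$
\frac1{p_\theta}=1-\frac{2\theta}{d+2},\qquad \frac1{q_\theta}=\frac{d\theta}{d+2},\qquad \frac1{r_\theta}=1-\frac{2d\theta}{(d+2)(d-1)}.
$$
Let $A_\theta$ be the norm. At $\theta_0:=1-\frac2{d^2+d}$ the exponents are $(p,q,q)$, so $A_{\theta_0}=\|X\|$.

\begin{theorem}\label{T:const}
Uniformly for $0<\theta\le\theta_0$,
$$
A_\theta^{2r_\theta'}=\frac{(2\pi)^{d-1}}{d}\Big(1+O\big(d^{-1/2}\log^{3/2}d\big)\Big)\qquad\text{as }d\to\infty,
$$
and a Gaussian attains the main term. For $d\ge d_0$,
$$
\frac32\,(d!)^{-2/d}\,\frac{(2\pi)^{d-1}}d\le\|T\|^{d+1}\le 2d\,(2\pi)^{d-1}.
$$
In particular $\|T\|\to2\pi$ and $\|X\|\to2\pi$.
\end{theorem}

\textbf{Earlier work on $T$ and $X$.} The bounds for $T$ are due to Littman \cite{Li} for $d=2$ and to Oberlin \cite{O} for $d=3$. In general they are due to Christ \cite{Ch1}, with the strong endpoint bound supplied by Stovall \cite{St}. For the bounds for $X$ see \cite{E,CE,La,DS}. When $d=2$ the curve is a parabola, and Christ proved that extremizers exist \cite{Ch2} and identified them \cite{Ch3}. For $d\ge3$ the constants $A_\theta$ are attained \cite{B2}, but that argument gives no information on their values. Proving compactness by beating the constant of a limiting problem is a classical strategy; see \cite{CS,FLS} for its use in Fourier restriction. The difficulty here is that the extremizers of the limiting problem are not known in high dimensions.

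\section{An overview of the proof}
Section~\ref{S:main} states three estimates and deduces the theorems from them.

In Section~\ref{S:prelim} we express both norms through entropies, using the duality familiar from the Brascamp--Lieb inequality \cite{CC}. A near extremizer becomes a random point $x$ together with a random curve through it. For $X$ the curve is a line, whose direction we regard as a point $u$ of a circle.

Section~\ref{S:chain} contains an entropic form of Christ's method of refinement \cite{Ch1}, related to the use of stationary walks to count paths in graphs \cite{AHL}. We walk along $d$ lines in succession. The Jacobian is a Vandermonde determinant, so the result is a bound in terms of the logarithmic energy of the $d$ directions. A first application shows that, for a suitable near extremizer, $u$ is almost uniform and almost independent of $x$.

This first application cannot give the right constant, because independent directions have a much smaller determinant than equally spaced ones. The main step, in Section~\ref{S:X}, is to steer the walk. We propose almost equally spaced directions in a random order, and reject a proposal just often enough to keep the walk exactly stationary.

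In Section~\ref{S:T} we test $T$ on a thin neighborhood of an arc of $-\gamma$. Since $\gamma(a)+\gamma(t)$ is symmetric in $a$ and $t$, many translates of the curve meet this neighborhood twice. In high dimensions this gain exceeds the cost of spreading out the function. Section~\ref{S:upper} adapts Section~\ref{S:chain} to bound $\|T\|$ from above.

\subsection{Notation}
We set $n:=d-1$ and
$$
G_d:=(2\pi)^{n/2}d^{-1/2}.
$$
The constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, are absolute. In particular they do not depend on $d$, which from now on is assumed large. We write $h$ for differential entropy, $H$ for discrete entropy and $I$ for mutual information, and use their standard properties \cite{CT}. Among these is Gibbs' inequality: if $h(Z)$ is finite and $g\ge0$, then
\begin{equation}\label{E:Gibbs}
\E\log g(Z)+h(Z)\le\log\int g .
\end{equation}

\section{Proof of Theorems~\ref{T:main} and~\ref{T:const} : Existence and best constants}\label{S:main}
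The following propositions are proved in the later sections.

\begin{proposition}[Gaussian asymptotics]\label{P:X}
For $0<\theta\le\theta_0$,
$$
G_d\le A_\theta^{r_\theta'}\le\|X\|^{q'}\le G_d\exp\big(Cd^{-1/2}\log^{3/2}d\big).
$$
The first inequality is obtained by testing on a Gaussian.
\end{proposition}

\begin{proposition}[Exchange gain]\label{P:T}
As $d\to\infty$,
$$
\|T\|^{q'}\ge(d!)^{-1/d}\,G_d\,\exp\Big(\frac{\log2}2+\frac12-\frac2\pi-o(1)\Big).
$$
\end{proposition}

\begin{proposition}[Upper bound for $T$]\label{P:upper}
We have $\|T\|^{q'}\le d^{\frac12+\frac1d}(2\pi)^{n/2}$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:const}]
Since $2q'=d+1$ and
$$
\frac{\log 2}2+\frac12-\frac2\pi>0.209>\frac12\log\frac32,
$$
Theorem~\ref{T:const} follows by squaring the three propositions. Together with \eqref{E:tilde} it gives $\|T\|>\|\widetilde X\|$ for large $d$. Theorem~\ref{T:B} then proves Theorem~\ref{T:main} at every point of $\Sigma$ except $(\frac1p,\frac1q)$.

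For that point, let $f_k\ge0$ be extremizing for $T:L^p\to L^q$. The normalized functions $g_k$ proportional to $(Tf_k)^{q-1}$ are extremizing for $T^*:L^{q'}\to L^{p'}$. The symmetries act on pairs $(f,g)$ and preserve $\int g\,Tf$. By the case already proved and a reflection, we may therefore assume that $g_k\to g$ in $L^{q'}$. Then $\int f_k\,T^*g\to\|T\|=\|T^*g\|_{p'}$. By uniform convexity $f_k$ converges in $L^p$, and its limit is an extremizer.
\end{proof}

\section{Preliminaries}\label{S:prelim}

\subsection{Norms and entropies}
Let $S$ be $T$ or $X$. A pair $(x,t)\in\R^d\times\R$ determines a curve $\ell$ through $x$ and the position $s$ of $x$ on it. For $T$ we take $\ell:=x-\gamma(t)$ and $s:=t$. For $X$ we write $x=(0,y)+sV(t)$ and take $\ell:=(t,y)$. In both cases $(x,t)\mapsto(\ell,s)$ preserves Lebesgue measure, and $Sf(\ell)=\int f(x)\,ds$.

A random pair $(x,t)$ with a density is \emph{admissible} if the integrals defining $h(x)$, $h(\ell)$ and $h(x,t)$ converge absolutely. Using $h(x,t)=h(x)+h(t|x)=h(\ell)+h(s|\ell)$, we define
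\begin{equation}\label{E:E}
\cE_S:=q'\Big(h(x,t)-\frac{h(x)}p-\frac{h(\ell)}{q'}\Big)=\frac n2\,h(t|x)+h(s|\ell)-\frac{h(x)}d .
\end{equation}

\begin{lemma}\label{L:dual}
\textup{(a)} Every admissible pair satisfies $\cE_S\le q'\log\|S\|$.

\textup{(b)} There are bounded admissible pairs with $\cE_S$ arbitrarily close to $q'\log\|S\|$ such that, whenever $\E\,\psi(x)^2<\infty$,
\begin{equation}\label{E:gap}
\Var\E[\psi(x)\,|\,\ell]\le\Big(1-\frac1d\Big)\Var\psi(x).
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $\rho$ be the density of $x$ and $f:=\rho^{1/p}$. Two applications of \eqref{E:Gibbs}, the second conditional on $\ell$, give
$$
\log\|Sf\|_q\ge\E\log Sf(\ell)+\frac{h(\ell)}q\ge-\frac{h(x)}p+h(s|\ell)+\frac{h(\ell)}q=\frac{\cE_S}{q'}.
$$

(b) Let $B$ be the ball of radius $R$ about the origin. Let $S_R$ be $S$ with $t$ restricted to $[-R,R]$, acting on functions supported in $B$. This operator is compact on $L^2$. Indeed, for $T$ it is convolution with a measure whose Fourier transform vanishes at infinity. For $X$ the same is true of $S_R^*S_R$ on $B$, the measure being the image of $ds\,dt$ on $[-2R,2R]\times[-R,R]$ under $sV(t)$.

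Fix $\tilde p>p$. The unit ball of $L^{\tilde p}(B)$ is uniformly approximated in $L^p$ by bounded subsets of $L^2(B)$. The functions $S_Rf$ are supported in a fixed bounded set, and $q\le2$. Hence $S_R:L^{\tilde p}(B)\to L^q$ is compact. Its norm $A$ is attained at a unit vector $f\ge0$, and
$$
S_R^*\big((S_Rf)^{q-1}\big)=A^qf^{\tilde p-1}\quad\text{on }B.
$$

Give $(x,t)$ the density $A^{-q}f(x)\,S_Rf(\ell)^{q-1}$ on $B\times[-R,R]$. Then $x$ has density $f^{\tilde p}$ and $\ell$ has density $(S_Rf/A)^q$. We have $f^{\tilde p-1}\in L^{p'}$ by the last display, and $S_Rf\in L^{q\tilde p/p}$ by interpolation with $L^\infty$. Both densities thus lie in $L^r$ for some $r>1$ and have bounded support. So $\log f(x)$ and $\log S_Rf(\ell)$ are integrable, the pair is admissible, and
$$
\log A=h(x,t)-\frac{h(x)}{\tilde p}-\frac{h(\ell)}{q'}\le\frac{\cE_S}{q'}+\Big(\frac1p-\frac1{\tilde p}\Big)\log|B|.
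$$
Take $R$ large and then $\tilde p$ close to $p$. Testing on a bounded function of compact support shows that $A$ exceeds any given number less than $\|S\|$. Hence $\cE_S$ is as close to $q'\log\|S\|$ as we wish.

The bound \eqref{E:gap} is the usual passage from hypercontractivity to maximal correlation \cite{AG}. For bounded $\psi$, testing $S_R$ on $f(1+\eta\psi)$ gives
$$
\big(\E\big|1+\eta\,\E[\psi(x)|\ell]\big|^q\big)^{1/q}\le\big(\E|1+\eta\psi(x)|^{\tilde p}\big)^{1/\tilde p}.
$$
The terms of order $\eta^2$ give \eqref{E:gap} with constant $\frac{\tilde p-1}{q-1}$. This suffices for $\tilde p$ close to $p$, since $\frac{p-1}{q-1}=1-\frac{d+1}{d^2-d+2}<1-\frac1d$.
\end{proof}

\subsection{The circle of directions}
Identify $\T=\R/\Z$ with $[-\frac12,\frac12)$ and put $t=\tan\pi u$. Choose a real matrix $M$ such that the coordinates of
$$
v(u):=M^{-1}\big(\cos^{n-m}\pi u\,\sin^m\pi u\big)_{m=0}^n
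$$
are orthogonal in $L^2(\T)$, each of norm $d^{-1/2}$. Then $V(t)=(1+t^2)^{n/2}Mv(u)$, and the rows of $M$ have length at most $\sqrt d$. Up to a fixed unitary matrix, $v(u)$ equals $d^{-1/2}(e^{\pi i(2m-n)u})_{m=0}^n$. Therefore $|v|=1$ and $|v'|\le\pi n$. With
$$
k(u):=\log|2\sin\pi u|=-\sum_{m\ge1}\frac{\cos2\pi mu}m,
$$
Vandermonde's formula gives
\begin{equation}\label{E:det}
\log|\det(v(u_1),\dots,v(u_d))|=-\frac d2\log d+\sum_{i<j}k(u_i-u_j).
\end{equation}
The vectors $Mv(u_j)$ have determinant $\pm\prod_{i<j}\sin\pi(u_i-u_j)$, so $|\det M|=d^{d/2}2^{-dn/2}$.

For a random pair $(x,u)\in\R^d\times\T$ let $s:=x\cdot v(u)$ and $\ell:=(u,x-sv(u))$. Define admissibility as before, and set
$$
\cV(x,u):=\frac n2\,h(u|x)+h(s|\ell)-\frac{h(x)}d.
$$
Suppose that $\Lambda:=\E\log(1+t^2)$ is finite. Then $h(t|x)=h(u|x)+\log\pi+\Lambda$. Parametrizing lines by $V(t)$ lowers $h(s|\ell)$ by $\frac n2\Lambda$, and $h(Mx)=h(x)+\log|\det M|$. Hence
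\begin{equation}\label{E:convert}
\cE_X(Mx,t)=\cV(x,u)+\log G_d .
\end{equation}

A matrix in $SL_2(\R)$ sends $e(u):=(\cos\pi u,\sin\pi u)$ to $\pm\tau'(u)^{-1/2}e(\tau u)$, where $\tau$ is a M\"obius transformation of $\T$. Taking determinants gives
\begin{equation}\label{E:Mob}
k(\tau u_1-\tau u_2)=k(u_1-u_2)+\tfrac12\log\tau'(u_1)+\tfrac12\log\tau'(u_2).
\end{equation}
Taking $n$-th symmetric powers gives $L\in SL_d(\R)$ with $Lv(u)=\pm\tau'(u)^{-n/2}v(\tau u)$. Passing to $(Lx,\tau u)$ raises $h(u|x)$ by $\E\log\tau'(u)$ and lowers $h(s|\ell)$ by $\frac n2\E\log\tau'(u)$. Thus
\begin{equation}\label{E:Vinv}
\cV(Lx,\tau u)=\cV(x,u).
\end{equation}

\subsection{Logarithmic energy}
For real functions on $\T$, taken modulo constants, we use the inner product
$$
\langle\phi,\psi\rangle:=\operatorname{Re}\sum_{m\ge1}\frac{\hat\phi(m)\overline{\hat\psi(m)}}m,\qquad\|\phi\|_*^2:=\langle\phi,\phi\rangle.
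$$
For probability densities of finite norm, $\iint k(u-u')\phi(u)\psi(u')\,du\,du'=-\langle\phi,\psi\rangle$. We write $\Ent\phi:=\int\phi\log\phi$.

The Lebedev--Milin inequality states that every real $W\in H^{1/2}(\T)$ of mean zero satisfies
\begin{equation}\label{E:LM}
\log\int_\T e^W\le\sum_{m\ge1}m|\hat W(m)|^2 .
\end{equation}
Osgood, Phillips and Sarnak \cite{OPS} showed that the right side may be halved if $\int e^{W(u)}e^{2\pi iu}\,du=0$; see also \cite{W} and \cite[(1.7), (1.8)]{CH}. We need the dual statements. Part (a) below is the logarithmic Hardy--Littlewood--Sobolev inequality, and (b) is in the spirit of \cite{Ca}.

\begin{lemma}\label{L:HLS}
Let $\phi$ be a probability density on $\T$ with $\Ent\phi<\infty$.

\textup{(a)} $\|\phi\|_*^2\le\Ent\phi$.

\textup{(b)} The quantity $\Ent\phi-\|\phi\|_*^2$ is unchanged when $\phi$ is pushed forward by a M\"obius transformation. After a suitable one, $\Ent\phi\le3(\Ent\phi-\|\phi\|_*^2)$.
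\end{lemma}

\begin{proof}
Let $W:=-2k*\phi$, so that $\hat W(m)=\hat\phi(m)/|m|$ for $m\neq0$. By \eqref{E:Gibbs},
$$
\Ent\phi\ge\int W\phi-\log\int e^W=2\|\phi\|_*^2-\log\int e^W.
$$
The right side of \eqref{E:LM} equals $\|\phi\|_*^2$. Applying this first to the partial Fourier sums of $W$ proves (a).

The invariance in (b) follows from \eqref{E:Mob}. The same formula shows that $e^W/\int e^W$ is pushed forward along with $\phi$. A probability measure on the unit circle without atoms has a M\"obius image with barycenter zero \cite{DE}. In that position $\log\int e^W\le\frac12\|\phi\|_*^2$. Hence $\|\phi\|_*^2\le\frac23\Ent\phi$, which is (b).
\end{proof}

Given $(x,u)$, let $\phi_x$ be the conditional density of $u$ and $\bar\phi:=\E\phi_x$. Put
$$
D:=\E\Ent\phi_x=-h(u|x),\qquad\delta:=D-\|\bar\phi\|_*^2 .
$$
Then $\delta=I(x;u)+\Ent\bar\phi-\|\bar\phi\|_*^2$. By Lemma~\ref{L:HLS}, $\delta$ is M\"obius invariant, and
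\begin{equation}\label{E:delta}
I(x;u)\le\delta,\qquad D\le3\delta\ \text{ after a suitable M\"obius transformation.}
\end{equation}

\begin{lemma}\label{L:decor}
Take a pair as in Lemma~\ref{L:dual}\textup{(b)}, with $t=\tan\pi u$. Let $x_0,x_1,\dots$ be the stationary Markov chain whose step draws $\ell$ given $x$ and then redraws $x$ given $\ell$. For $i<j$ set $e_{ij}:=D-\E\langle\phi_{x_i},\phi_{x_{j-1}}\rangle$. Then
$$
e_{ij}\ge0\qquad\text{and}\qquad\sum_{1\le i\le d/2<j\le d}e_{ij}\ge c\,d^2\delta.
$$
\end{lemma}

\begin{proof}
The transition operator is self-adjoint and positive semidefinite. By \eqref{E:gap} its norm on functions of mean zero is at most $\lambda:=1-\frac1d$. By Lemma~\ref{L:HLS}(a), $\E\|\phi_x-\bar\phi\|_*^2\le\delta$. Treating each Fourier coefficient separately, we get
$$
\E\langle\phi_{x_i},\phi_{x_{j-1}}\rangle\le\|\bar\phi\|_*^2+\lambda^{j-i-1}\delta .
$$
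So $e_{ij}\ge(1-\lambda^{j-i-1})\delta$. This is at least $c\delta$ when $i\le d/4$ and $j>3d/4$.
\end{proof}

\section{Random walks along lines}\label{S:chain}
Let $(x,u)$ be admissible, and let $\rho$ be the density of $x$. Let $z$ be a further random variable which is independent of $x$, though not necessarily of $u$. Assume that
$$
J:=I(x;u,z)=I(x;u\,|\,z)<\infty .
$$
Let $Z=(z_1,\dots,z_d)$ be any random vector whose entries each have the law of $z$.

We define a walk. Draw $x_0$ with density $\rho$, independently of $Z$. Given $Z$ and the past, step $j$ has two parts:
\begin{itemize}
\item draw $u_j$ from the law of $u$ given $x=x_{j-1}$ and $z=z_j$, and let $\ell_j$ be the line through $x_{j-1}$ in direction $v(u_j)$;
\item draw $x_j$ from the law of $x$ given $\ell=\ell_j$ and $z=z_j$.
\end{itemize}
Since $z$ is independent of $x$, induction on $j$ and the Markov property give the following facts, all conditional on $Z$.
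\begin{enumerate}
\item[(W1)] Both $(x_{j-1},u_j)$ and $(x_j,u_j)$ have the law of $(x,u)$ given $z=z_j$. In particular each $x_j$ has density $\rho$, and so is independent of $Z$.
\item[(W2)] For $i<j$, the law of $(x_i,x_{j-1})$ depends only on $z_{i+1},\dots,z_{j-1}$.
\item[(W3)] For $i<j$, given $x_i$ and $x_{j-1}$, the directions $u_i$ and $u_j$ are independent. Their laws are those of $u$ given $(x,z)=(x_i,z_i)$ and $(x,z)=(x_{j-1},z_j)$.
\end{enumerate}

\begin{lemma}\label{L:chain}
We have
$$
d\,\cV(x,u)\le2dJ+\frac d2\log d-\binom d2D-\sum_{i<j}\E\,k(u_i-u_j).
$$
\end{lemma}

\begin{proof}
Let $Q_z$ be the law of $u$ given $z$. Let $r(x,\cdot,z)$ be the density, with respect to $Q_z$, of the law of $u$ given $(x,z)$. Then $\E\log r(x,u,z)=J$. Let $m(\cdot\,|\ell,z)$ be the conditional density of $s$, and put $s_j:=x_j\cdot v(u_j)$. Given $(Z,x_0)$, the sequence $(u_j,s_j)_{j\le d}$ has density
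$$
\Pi:=\prod_{j=1}^dr(x_{j-1},u_j,z_j)\,m(s_j|\ell_j,z_j)
$$
with respect to $\prod_jQ_{z_j}(du_j)\,ds_j$.

Fix $x_0$ and the directions. The map $(s_1,\dots,s_d)\mapsto x_d$ is affine. The signed step lengths $s_j-x_{j-1}\cdot v(u_j)$ depend on $(s_j)$ by a triangular map with unit diagonal. So the Jacobian is $\Delta:=|\det(v(u_1),\dots,v(u_d))|$, and $\int\rho(x_d)\Delta\,ds_1\cdots ds_d\le1$. Therefore $\E[\rho(x_d)\Delta/\Pi]\le1$. Jensen's inequality and (W1) give
$$
-h(x)+\E\log\Delta-dJ+d\,h(s|\ell,z)\le0 .
$$
Finally $h(s|\ell)-h(s|\ell,z)=I(s;z|\ell)\le I(x;z|u)\le J$. The lemma follows from \eqref{E:det} and the identity $d\,\cV=-\binom d2D+d\,h(s|\ell)-h(x)$.
\end{proof}

\begin{lemma}[Localization]\label{L:loc}
There is an admissible pair $(x,u)$ with
$$
\cV(x,u)\ge q'\log\|X\|-\log G_d-\frac1d\qquad\text{and}\qquad D\lesssim\frac{\log d}d .
$$
\end{lemma}

\begin{proof}
If $x$ is a standard Gaussian and $u$ is uniform and independent of it, then $\cV=0$. So $q'\log\|X\|\ge\log G_d$ by Lemma~\ref{L:dual}(a) and \eqref{E:convert}.

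By Lemma~\ref{L:dual}(b) and \eqref{E:convert}, there is a pair satisfying \eqref{E:gap} and the first claimed inequality. In particular $\cV\ge-1$. Apply Lemma~\ref{L:chain} with $z$ constant, so that $J\le\delta$. The walk is then the chain of Lemma~\ref{L:decor}, and (W3) gives $D+\E k(u_i-u_j)=e_{ij}$. Hence
$$
-1\le\cV\le2\delta+\tfrac12\log d-c\,d\,\delta .
$$
It follows that $\delta\lesssim d^{-1}\log d$. Now use \eqref{E:delta} and \eqref{E:Vinv}.
\end{proof}

\section{Proof of Proposition~\ref{P:X} : Gaussian asymptotics}\label{S:X}
The next proposition removes the term $\frac12\log d$ that appeared above.

\begin{proposition}\label{P:rigid}
Let $\frac1d\le\varepsilon\le1$. Every admissible pair $(x,u)$ with $D\le\varepsilon$ satisfies $\cV(x,u)\le C\sqrt\varepsilon\,\log d$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{P:X}]
The last inequality follows from Lemma~\ref{L:loc} and Proposition~\ref{P:rigid} with $\varepsilon=Cd^{-1}\log d$.

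Since $A_0=1$, the Riesz--Thorin theorem for mixed norms \cite{BP} gives $A_\theta\le\|X\|^{\theta/\theta_0}$. This is the middle inequality, because $\theta r_\theta'=\theta_0q'$.

For the first inequality, take independent $x$ and $t$ with $M^{-1}x$ a standard Gaussian and $u$ uniform. Let $\rho$ be the density of $x$ and $f:=\rho^{1/p_\theta}$. Apply \eqref{E:Gibbs} in $t$, then in $y$, then in $s$:
$$
\log\|Xf\|_{L_t^{q_\theta}L_y^{r_\theta}}\ge\frac{h(t)}{q_\theta}+\frac{h(y|t)}{r_\theta}+h(s|\ell)-\frac{h(x)}{p_\theta}.
$$
By independence $h(y|t)=h(x)-h(s|\ell)$. Also $\frac1{q_\theta}=\frac n{2r_\theta'}$ and $\frac1{p_\theta}-\frac1{r_\theta}=\frac1{dr_\theta'}$. So the right side is $\cE_X/r_\theta'=(\log G_d)/r_\theta'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:rigid}]
We shall repeatedly use the bound
\begin{equation}\label{E:alog}
a\log(1/a)\le a\log d+1/d,\qquad a\ge0 .
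\end{equation}

\emph{Step 1: Coupling $u$ to a uniform proposal.} Put
$$
w_x:=(1-\phi_x)_+,\qquad\eta_x:=\int w_x=\int(\phi_x-1)_+,\qquad\beta_x:=\frac{(\phi_x-1)_+}{\eta_x},
$$
with $\beta_x:=1$ if $\eta_x=0$. Let $z$ be uniform on $\T$ and independent of $x$. With probability $1-w_x(z)$ set $u=z$, and otherwise draw $u$ from $\beta_x$. Given $x$, the result has density $\min(1,\phi_x)+\eta_x\beta_x=\phi_x$, so $(x,u)$ has the prescribed law. Writing $[z]$ for the point mass at $z$, the law of $u$ given $(x,z)$ is
\begin{equation}\label{E:xi}
[z]+\xi(x,z),\qquad\text{where}\quad\xi(x,z):=w_x(z)\big(\beta_x-[z]\big).
\end{equation}
Note that $\int\xi(x,z)\,dz=\phi_x-1$.

The function $a\log a-a+1$ is at least $\frac12(1-a)^2$ for $0\le a\le1$, and at least $\frac12(a-1)\log a$ for $a\ge1$. Hence
\begin{equation}\label{E:w}
\eta_x^2\le\int w_x^2\le2\Ent\phi_x,\qquad\eta_x\Ent\beta_x\le2\Ent\phi_x+\eta_x\log\frac1{\eta_x}.
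\end{equation}
In particular $\E\eta_x\le\sqrt{2\varepsilon}$. The information $J=I(x;u|z)$ is at most the mean relative entropy of \eqref{E:xi} with respect to any law depending only on $z$. Choosing $(1-\frac1d)[z]+\frac1d\,du$, and using \eqref{E:alog} and \eqref{E:w}, we obtain
\begin{equation}\label{E:J}
J\le\frac2d+\E\eta_x\,\log d+\E[\eta_x\Ent\beta_x]\lesssim\sqrt\varepsilon\,\log d .
\end{equation}

\emph{Step 2: The proposals.} Let $b:=\lceil\varepsilon^{-1/2}\rceil$. Split the labels $0,\dots,d-1$ into at most $2d\sqrt\varepsilon$ blocks, each consisting of at most $b$ consecutive labels. Give each block an offset $\omega$, uniform in $[0,1]$, and set $c_l:=(l+\omega)/d$ for the labels $l$ in that block. Let $\sigma$ be a uniformly random bijection from $\{1,\dots,d\}$ to the labels, and let $\zeta_1,\dots,\zeta_d$ be uniform in $[-d^{-2},d^{-2}]$. All these choices are independent. Define
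$$
z_j:=c_{\sigma(j)}+\zeta_j .
$$
Each $z_j$ is uniform on $\T$, so we may run the walk of Section~\ref{S:chain}.

For measures write $k(\mu,\nu):=\iint k(u-u')\,d\mu(u)\,d\nu(u')$. By (W3),
\begin{align*}
\sum_{i<j}\E k(u_i-u_j)&=\sum_{i<j}\E\,k\big([z_i]+\xi(x_i,z_i),\,[z_j]+\xi(x_{j-1},z_j)\big)\\
&=:S_0+S_1+S_2,
\end{align*}
where $S_m$ collects the terms of degree $m$ in $\xi$. We shall show that
\begin{equation}\label{E:three}
\min\Big(S_0-\frac d2\log d,\ \ S_1,\ \ S_2+\frac{d^2}2D\Big)\ge-Cd\sqrt\varepsilon\,\log d .
\end{equation}
Lemma~\ref{L:chain} and \eqref{E:J} then give $d\,\cV\le\frac d2D+Cd\sqrt\varepsilon\log d$, as required.

\emph{Step 3: The term $S_0$.} We have
\begin{equation}\label{E:roots}
\sum_{m=1}^{d-1}k(m/d)=\log d ,
\end{equation}
so the points $l/d$ would contribute exactly $\frac d2\log d$. Consider two labels $l,l'$ at cyclic distance $m$. The corresponding proposals differ by $(l-l'+Y)/d$, where $Y$ is a symmetric random variable. Recall that $|k''(u)|\lesssim\dist(u,\Z)^{-2}$.

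If the labels share a block, then $|Y|\le2/d$. By Taylor's formula, $Y$ changes the expected value of $k$ by $O(d^{-2}m^{-2})$. If they do not, then $|Y|\le2$ and $Y$ has density at most $1$. The change is then $O(m^{-2})$, by Taylor's formula for $m\ge4$ and by the density bound for $m\le3$. At most $2md\sqrt\varepsilon$ pairs at distance $m$ lie in different blocks. Summing over $m$ proves the bound for $S_0$.

\emph{Step 4: The term $S_1$.} Let $U_i(u):=\sum_{j\ne i}k(u-z_j)$. Each term of $S_1$ involves a single point of the walk. So by (W1),
$$
S_1=\sum_i\E\big[w_x(z_i)\big(U_i(u^*)-U_i(z_i)\big)\big],
$$
where $x$ has density $\rho$, $u^*$ is drawn from $\beta_x$, and $(x,u^*)$ is independent of $Z$.

Given $u\in\T$, pick a label $l_0$ with $\dist(u,l_0/d)\le1/d$. The proposal $z_j$ lies within $2/d$ of $\sigma(j)/d$. If $\sigma(j)$ is at cyclic distance $m\ge6$ from $l_0$, then
$$
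k(u-z_j)=k\big((l_0-\sigma(j))/d\big)+O(1/m).
$$
Each term of \eqref{E:roots} is $O(\log d)$, so these $j$ contribute $O(\log d)$ to $U_i(u)$. There are at most eleven other $j$, and for them $\log\dist(u,z_j)\le k(u-z_j)\le\log2$. Thus
$$
-C\log d-\sum_j\log^+\frac{d^{-3}}{\dist(u,z_j)}\le U_i(u)\le C\log d .
$$
At $u=u^*$ the sum on the left has expectation $2d^{-2}$, since each $z_j$ is uniform and independent of $u^*$. As $0\le w_x\le1$ and $\E w_x(z_i)=\E\eta_x\le\sqrt{2\varepsilon}$, the bound for $S_1$ follows.

\emph{Step 5: The term $S_2$.} We first average over $\zeta$. For $c\in\T$ let
$$
\Xi(x,c):=\E_\zeta\,\xi(x,c+\zeta)=\bar w\,(\beta_x-\alpha),\qquad\bar w:=\E_\zeta w_x(c+\zeta).
$$
Here $\alpha$ is a probability density bounded by $d^2/\bar w$. By Lemma~\ref{L:HLS}(a),
\begin{equation}\label{E:Xi}
\|\Xi(x,c)\|_*^2\le2\bar w^2\big(\|\beta_x\|_*^2+\|\alpha\|_*^2\big)\le2\bar w^2\Ent\beta_x+2\bar w^2\log\frac{d^2}{\bar w}.
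\end{equation}
The number $a_x:=\int\bar w^2\,dc$ is at most $\int w_x^2\le\min(\eta_x,2\Ent\phi_x)$. So \eqref{E:w} gives $a_x\Ent\beta_x\le2\Ent\phi_x+a_x\log(1/a_x)$. By \eqref{E:alog}, the right side of \eqref{E:Xi} has mean $O(\varepsilon\log d)$. Hence
$$
K:=\E\int_\T\|\Xi(x,c)\|_*^2\,dc\lesssim\varepsilon\log d .
$$
Since the two nonnegative parts of $\Xi$ were bounded separately, the integrals defining $S_2$ converge absolutely.

Fix $i<j$. Let $R$ be the set of labels other than $\sigma(i+1),\dots,\sigma(j-1)$. It has $r:=d-(j-i-1)\ge2$ elements. Condition on the offsets, on $(\sigma(m),\zeta_m)$ for $i<m<j$, and on $x_i,x_{j-1}$. By (W2), the pair $(\sigma(i),\sigma(j))$ is still uniform among ordered pairs of distinct elements of $R$, and $\zeta_i,\zeta_j$ are still uniform and independent of it and of each other. So the $(i,j)$ term of $S_2$ is $-Q_{ij}$, where
$$
r(r-1)\,Q_{ij}=\E\Big\langle\sum_{l\in R}\Xi(x_i,c_l),\sum_{l\in R}\Xi(x_{j-1},c_l)\Big\rangle-\E\sum_{l\in R}\big\langle\Xi(x_i,c_l),\Xi(x_{j-1},c_l)\big\rangle .
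$$

Apply $|\langle\mu,\nu\rangle|\le\frac12\|\mu\|_*^2+\frac12\|\nu\|_*^2$ to each inner product. Every resulting term involves a single point of the walk. That point has density $\rho$ and is independent of $\sigma$ and the offsets. For such a point $x$ put $K':=\E\langle\Xi(x,c_{\sigma(1)}),\Xi(x,c_{\sigma(2)})\rangle$. Then
$$
\E\Big\|\sum_{l\in R}\Xi(x,c_l)\Big\|_*^2=rK+r(r-1)K',\qquad\E\sum_{l\in R}\|\Xi(x,c_l)\|_*^2=rK .
$$
Thus $Q_{ij}\le K'+2K/(r-1)$. Exactly $r-1$ pairs $i<j$ give each value of $r$, so
$$
-S_2\le\binom d2K'+2dK .
$$

Finally, given $x$, the sums of $\Xi(x,c_l)$ over different blocks are independent. Their total has mean $d\int\xi(x,z)\,dz=d(\phi_x-1)$. By Cauchy--Schwarz within each block and Lemma~\ref{L:HLS}(a),
$$
d(d-1)K'\le\E\Big\|\sum_l\Xi(x,c_l)\Big\|_*^2\le d^2\,\E\|\phi_x\|_*^2+b\,dK\le d^2D+b\,dK .
$$
Since $bK\lesssim\sqrt\varepsilon\log d$, this completes the proof of \eqref{E:three}.
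\end{proof}

\section{Proof of Proposition~\ref{P:T} : Exchange gain}\label{S:T}
Let $N:=\operatorname{diag}(1,\dots,d)M$, $\Gamma:=N^{-1}\gamma$ and $\varrho(t):=(1+t^2)^{n/2}$. Then
\begin{equation}\label{E:Gamma}
\Gamma'(t)=\varrho(t)v(u),\qquad|\varrho'|\le d\varrho,\qquad|\Gamma''|\le2d\varrho .
\end{equation}
Take three independent random variables. The first, $t$, has the Cauchy density $\nu(t):=\frac1{\pi(1+t^2)}$. The second, $a$, has density $2\nu$ on $[-1,1]$. The third, $g$, has the standard Gaussian density $\varphi$ on $\R^d$. With $\varepsilon:=d^{-5}$, set
$$
x:=-N\big(\Gamma(a)+\varepsilon g\big),\qquad\text{so that}\qquad\ell=-N\big(\Gamma(a)+\Gamma(t)+\varepsilon g\big).
$$
The variables $x$, $\ell$ and $(x,t)$ have bounded densities and finite logarithmic moments, so $(x,t)$ is admissible. We have $h(t|x)=h(t)=\log4\pi$ and $\E\log(1+t^2)=\log4$. Put $h_0:=\frac12\log(2\pi e\varepsilon^2)$.

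\begin{lemma}\label{L:three}
As $d\to\infty$,
\begin{align}
\frac{h(x)}d&\le\frac{\log|\det N|}d+h_0+\frac2\pi-\frac12+o(1),\label{E:cost}\\
h(t|\ell,a)&\ge h_0-\frac n2\log4-o(1),\label{E:local}\\
h(t|\ell)&\ge h(t|\ell,a)+\frac{\log2}2-o(1).\label{E:gain}
\end{align}
\end{lemma}

\begin{proof}
The density of $\Gamma(a)+\varepsilon g$, evaluated at this random point, is
$$
\varepsilon^{-d}\int_{-1}^1\varphi\Big(g+\frac{\Gamma(a)-\Gamma(a')}\varepsilon\Big)\,2\nu(a')\,da'.
$$
Keep only $|a'-a|\le\varepsilon/\varrho(a)$. There $|\Gamma(a)-\Gamma(a')|\le2\varepsilon$ by \eqref{E:Gamma}. So the density is at least $\varepsilon^{-d}\varphi(g)e^{-2|g|-2}\,\varepsilon/(\pi\varrho(a))$. As $\E|g|\le\sqrt d$, this gives
$$
h(x)\le\log|\det N|+dh_0+\frac n2\E\log(1+a^2)+O(\sqrt d).
$$
Now \eqref{E:cost} follows from $\E\log(1+a^2)\le\E a^2=\frac4\pi-1$.

Next, $h(t|\ell,a)=h(t\,|\,\Gamma(t)+\varepsilon g)$. By Bayes' formula this equals
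$$
\E\log\int\frac{\nu(t')}{\nu(t)}\,\frac{\varphi\big(g-\varepsilon^{-1}(\Gamma(t')-\Gamma(t))\big)}{\varphi(g)}\,dt'.
$$
Keep only $t'=t+\varepsilon s/\varrho(t)$ with $|s|\le d$. There $|t'-t|\le d^{-4}$, and \eqref{E:Gamma} gives $\varepsilon^{-1}(\Gamma(t')-\Gamma(t))=sv(u)+O(d^{-2})$. The variable $g_1:=g\cdot v(u)$ is a standard normal, and the integrand is
$$
\exp\big(sg_1-s^2/2+O(d^{-1}+d^{-2}|g|)\big).
$$
Therefore
$$
h(t|\ell,a)\ge\log\varepsilon-\frac n2\log4+\E\log\int_{-d}^de^{sg_1-s^2/2}\,ds-O(1/d).
$$
By monotone convergence the expectation tends to $\E\log(\sqrt{2\pi}\,e^{g_1^2/2})=\frac12\log2\pi e$. This proves \eqref{E:local}.

For \eqref{E:gain}, let $\chi$ be the indicator of the event $t<a$. We have
\begin{align*}
h(t|\ell)&=h(t|\ell,\chi)+H(\chi|\ell)-H(\chi|\ell,t),\\
h(t|\ell,\chi)&\ge h(t|\ell,a,\chi)\ge h(t|\ell,a)-H(\chi|\ell,a).
\end{align*}
The event $|t|\le1$ has probability $\frac12$. Given this event, $t$ and $a$ are independent with the same law. Exchanging them fixes $\ell$ and flips $\chi$. Hence $H(\chi|\ell)\ge\frac12\log2$.

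On the other hand, the first coordinate of $-\ell$ is $t+a$ plus an independent Gaussian error of variance at most $d\varepsilon^2$. So each of the pairs $(\ell,a)$ and $(\ell,t)$ determines $t-a$ up to this error. Since $t-a$ has density at most $1/\pi$, each pair predicts $\chi$ with error probability $o(1)$. By Fano's inequality $H(\chi|\ell,a)$ and $H(\chi|\ell,t)$ are $o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:T}]
Inserting Lemma~\ref{L:three} into \eqref{E:E} gives
$$
\cE_T\ge\frac n2\log\pi-\frac{\log|\det N|}d+\frac{\log2}2+\frac12-\frac2\pi-o(1).
$$
Since $|\det N|=d!\,d^{d/2}2^{-dn/2}$, the first two terms add up to $\log G_d-\frac1d\log d!$. Lemma~\ref{L:dual}(a) finishes the proof.
\end{proof}

\section{Proof of Proposition~\ref{P:upper} : Upper bound for $T$}\label{S:upper}
We use Dyson's integral (see \cite{FW}). For $\kappa>-1/m$, with $\Gamma$ now denoting Euler's function,
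$$
\int_{\T^m}\exp\Big(2\kappa\sum_{i<j}k(u_i-u_j)\Big)\,du=\frac{\Gamma(1+m\kappa)}{\Gamma(1+\kappa)^m}.
$$
At $\kappa=-\frac1{m+1}$ the right side is at most $m+1$. By \eqref{E:Gibbs}, any random vector with $h(u_1,\dots,u_m)\ge-mD$ therefore satisfies
\begin{equation}\label{E:Dyson}
\sum_{i<j\le m}\big(D+\E k(u_i-u_j)\big)\ge-mD-\frac{m+1}2\log(m+1).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:upper}]
Take a pair $(x,t)$ from Lemma~\ref{L:dual}(b) with $S=T$, and run the chain of Lemma~\ref{L:decor}. Explicitly, draw $t_j$ from the law of $t$ given $x=x_{j-1}$, and put $\ell_j:=x_{j-1}-\gamma(t_j)$. Then draw $t_j'$ from the law of $t$ given $\ell=\ell_j$, and put $x_j:=\ell_j+\gamma(t_j')$. Both $(x_{j-1},t_j)$ and $(x_j,t_j')$ have the law of $(x,t)$. Set
$$
(a_j,b_j):=(t_j',t_j)\quad\text{for }j\le d/2,\qquad(a_j,b_j):=(t_j,t_j')\quad\text{for }j>d/2 .
$$

For fixed $x_0$ and $(b_j)$, the point $x_d$ is a constant plus $\sum_j\pm\gamma(a_j)$. This map has Jacobian $d!\,\Delta$, where $\Delta:=\prod_{i<j}|a_i-a_j|$. By B\'ezout's theorem a point has at most $d!$ preimages with $\Delta\ne0$. Let $\rho$ and $\mu$ be the densities of $x$ and $t$, and let $\Pi$ be the density of $(t_j,t_j')_{j\le d}$ given $x_0$. Then
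$$
\E\Big[\rho(x_d)\,\Delta\,\prod_j\mu(b_j)\Big/\Pi\Big]\le1 .
$$
Since $-\E\log\Pi=d\,h(t|x)+d\,h(t|\ell)$, Jensen's inequality gives
$$
d\,h(t|\ell)-h(x)\le d\,I(x;t)-\E\log\Delta .
$$

Write $a_j=\tan\pi u_j$. We have $h(t|x)=-D+\log\pi+\Lambda$ and $\E\log|a_i-a_j|=\E k(u_i-u_j)-\log2+\Lambda$. With \eqref{E:E} and \eqref{E:delta}, this yields
\begin{equation}\label{E:Tchain}
d\,\cE_T\le\binom d2\log2\pi+d\delta-\sum_{i<j}\big(D+\E k(u_i-u_j)\big).
\end{equation}
Each summand is M\"obius invariant by \eqref{E:Mob}, so we may assume that $D\le3\delta$.

For $i\le d/2$, the direction $u_i$ has density $\phi_{x_i}$ given $x_i$ and all later steps. For $j>d/2$, the direction $u_j$ has density $\phi_{x_{j-1}}$ given $x_{j-1}$ and all earlier steps. This has two consequences. First, the summands with $i\le d/2<j$ equal $e_{ij}$, so their sum is at least $cd^2\delta$ by Lemma~\ref{L:decor}. Second, by the chain rule, the $m$ directions in either half have joint entropy at least $-mD$, so \eqref{E:Dyson} applies to each half. Now \eqref{E:Tchain} gives
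$$
d\,\cE_T\le\binom d2\log2\pi+\frac{d+2}2\log d+(4d-cd^2)\delta .
$$
The last term is nonpositive for large $d$. Letting $\cE_T$ tend to $q'\log\|T\|$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} R. Ahlswede and P. G\'acs. Spreading of sets in product spaces and hypercontraction of the Markov operator. \emph{Ann. Probab.}, 4:925--939, 1976.
\bibitem{AHL} N. Alon, S. Hoory, and N. Linial. The Moore bound for irregular graphs. \emph{Graphs Combin.}, 18:53--57, 2002.
\bibitem{BP} A. Benedek and R. Panzone. The space $L^p$, with mixed norm. \emph{Duke Math. J.}, 28:301--324, 1961.
\bibitem{B1} C. Biswas. Existence of extremizers for a model convolution operator. \emph{J. Fourier Anal. Appl.}, 25:2653--2689, 2019. Numbering as in arXiv:1710.07692.
\bibitem{B2} C. Biswas. Compactness of a restricted X-ray transform. arXiv:2009.01889.
\bibitem{Ca} E. A. Carlen. Stability for the logarithmic Hardy--Littlewood--Sobolev inequality with application to the Keller--Segel equation. arXiv:2312.00614.
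\bibitem{CC} E. A. Carlen and D. Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.}, 19:373--405, 2009.
\bibitem{CH} S.-Y. A. Chang and F. Hang. Improved Moser--Trudinger--Onofri inequality under constraints. arXiv:1909.00431.
\bibitem{Ch1} M. Christ. Convolution, curvature, and combinatorics: a case study. \emph{Internat. Math. Res. Notices}, 1998(19):1033--1048, 1998.
\bibitem{Ch2} M. Christ. On extremals for a Radon-like transform. arXiv:1106.0728.
\bibitem{Ch3} M. Christ. Extremizers of a Radon transform inequality. In \emph{Advances in analysis: the legacy of Elias M. Stein}, pages 84--107. Princeton Univ. Press, 2014.
\bibitem{CE} M. Christ and M. B. Erdo\u{g}an. Mixed norm estimates for a restricted X-ray transform. \emph{J. Anal. Math.}, 87:187--198, 2002.
\bibitem{CS} M. Christ and S. Shao. Existence of extremals for a Fourier restriction inequality. \emph{Anal. PDE}, 5:261--312, 2012.
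\bibitem{CT} T. M. Cover and J. A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.
\bibitem{DS} S. Dendrinos and B. Stovall. Uniform estimates for the X-ray transform restricted to polynomial curves. \emph{J. Funct. Anal.}, 262:4986--5020, 2012.
\bibitem{DE} A. Douady and C. J. Earle. Conformally natural extension of homeomorphisms of the circle. \emph{Acta Math.}, 157:23--48, 1986.
\bibitem{E} M. B. Erdo\u{g}an. Mixed-norm estimates for a restricted X-ray transform in $\R^4$ and $\R^5$. \emph{Internat. Math. Res. Notices}, 2001(11), 2001.
\bibitem{FW} P. J. Forrester and S. O. Warnaar. The importance of the Selberg integral. \emph{Bull. Amer. Math. Soc.}, 45:489--534, 2008.
\bibitem{FLS} R. L. Frank, E. H. Lieb, and J. Sabin. Maximizers for the Stein--Tomas inequality. \emph{Geom. Funct. Anal.}, 26:1095--1134, 2016.
\bibitem{La} N. Laghi. A note on restricted X-ray transforms. \emph{Math. Proc. Cambridge Philos. Soc.}, 146:719--729, 2009.
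\bibitem{Li} W. Littman. $L^p$--$L^q$-estimates for singular integral operators arising from hyperbolic equations. \emph{Proc. Sympos. Pure Math.}, 23:479--481, 1973.
\bibitem{O} D. M. Oberlin. Convolution estimates for some measures on curves. \emph{Proc. Amer. Math. Soc.}, 99:56--60, 1987.
\bibitem{OPS} B. Osgood, R. Phillips, and P. Sarnak. Extremals of determinants of Laplacians. \emph{J. Funct. Anal.}, 80:148--211, 1988.
\bibitem{St} B. Stovall. Endpoint bounds for a generalized Radon transform. \emph{J. Lond. Math. Soc. (2)}, 80:357--374, 2009.
\bibitem{W} H. Widom. On an inequality of Osgood, Phillips and Sarnak. \emph{Proc. Amer. Math. Soc.}, 102:773--774, 1988.
\end{thebibliography}
\end{document}
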